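\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\sd}{sd}

\title{Graph factors of dense random regular graphs via switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sah and Sawhney proved a joint central limit theorem for the graph factors of a dense uniformly random regular graph, and deduced that subgraph counts are asymptotically Gaussian. We give a short elementary proof. In place of contour integration and the asymptotic enumeration of regular graphs, it uses Hoeffding's inequality and a four-vertex switching, performed in a separate part of the graph for each edge. The argument improves the error terms from $n^{-1/6}$ to $n^{-1/2+o(1)}$ and corrects a sign in the mean of certain cycle factors.
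\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic question about any random graph is how the number $X_H$ of copies of a fixed graph $H$ fluctuates. For $\G(n,p)$, Ruci\'nski \cite{Ru88} determined when $X_H$ is asymptotically normal. Janson \cite{Jan94} described the finer structure by expanding such statistics in an orthogonal family, the graph factors.

In the uniformly random $d$-regular graph $\G(n,d)$ the edges are dependent, and the first results concerned small $d$. Short cycle counts are asymptotically Poisson for fixed $d$, by work of Bollob\'as \cite{Bol80} and Wormald \cite{Wor81}. For growing $d$, normality of the triangle count was obtained for $d=o(n^{1/5})$ by McKay, Wormald, and Wysocka \cite{MWW04}, for $d=o(n^{2/7})$ by Z.~Gao and Wormald \cite{GW08}, and for $d=O(n^{1/2})$ by P.~Gao \cite{Gao24}. McKay \cite{McK10} raised the dense case, and Sah and Sawhney \cite{SS23} settled it using the saddle point method and enumeration theorem of McKay and Wormald \cite{MW90}. The purpose of this paper is to reach their theorem by elementary means.

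Throughout, $G\sim\G(n,d)$ has vertex set $[n]$, the product $dn$ is even, and
\begin{equation}\label{eq:range}
\min(d,n-d)\ge n/\log n,\qquad p=\frac{d}{n-1},\qquad q=1-p.
\end{equation}
The symbol $\tO$ hides a fixed power of $\log n$, and all asymptotics are uniform in $d$. We begin with the consequence for subgraph counts \cite[Theorem~1.2]{SS23}. Let $N(H,F)$ count the subgraphs of $H$ isomorphic to $F$, and let $C_k$ and $P_k$ be the cycle and the path with $k$ vertices.

\begin{theorem}\label{thm:counts}
Let $H$ be a fixed connected graph with at least one edge that is not a star. Under \eqref{eq:range}, the variable $(X_H-\E X_H)/\sqrt{\Var X_H}$ converges in distribution to $\mathcal N(0,1)$, and
\[\Var X_H=(1+\tO(n^{-1/2}))\frac{n^{2v(H)}p^{2e(H)}}{\aut(H)^2}\,V_H,\]
where
\[V_H=\begin{cases}
6N(H,C_3)^2(q/p)^3n^{-3}&\text{if $H$ contains $C_3$},\\
8N(H,C_4)^2(q/p)^4n^{-4}&\text{if $H$ contains $C_4$ but not $C_3$},\\
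\big(10N(H,C_5)^2(q/p)^5+6N(H,P_4)^2(q/p)^3\big)n^{-5}&\text{otherwise}.
\end{cases}\]
\end{theorem}

The theorem behind this one concerns graph factors. For a pair $e$ of vertices, let $x_e$ indicate that $e$ is an edge of $G$, and put $\chi_e=(x_e-p)/\sqrt{pq}$. For a set $S$ of pairs, put $\chi_S=\prod_{e\in S}\chi_e$.

\begin{definition}\label{def:factor}
The \emph{graph factor} of a graph $H$ without isolated vertices is $\gamma_H=\sum_J\chi_J$, where $J$ runs over the edge sets of the copies of $H$ in $K_n$. Set
\[\sigma_H^2=\frac{n^{v(H)}}{\aut(H)},\qquad
E_H=\begin{cases}(-1)^{k/2}n^{k/2}/k&\text{if $H\simeq C_k$ with $k$ even},\\0&\text{otherwise},\end{cases}
\qquad\widetilde\gamma_H=\frac{\gamma_H-E_H}{\sigma_H}.\]
\end{definition}

The following is the main theorem of Sah and Sawhney \cite[Theorem~1.6]{SS23}, with error terms $\tO(n^{-1/2})$ in place of $O(n^{-1/6})$.

\begin{theorem}\label{thm:main}
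Let $H_1,\ldots,H_\ell$ be fixed, pairwise nonisomorphic, connected graphs of minimum degree at least $2$. Under \eqref{eq:range}, as $n\to\infty$,
\[(\widetilde\gamma_{H_1},\ldots,\widetilde\gamma_{H_\ell})\xrightarrow{d.}\mathcal N(0,1)^{\otimes\ell}.\]
Moreover, for all $i$ and $j$,
\[\E\gamma_{H_i}=E_{H_i}+\tO(n^{-1/2}\sigma_{H_i}),\qquad
\Cov(\gamma_{H_i},\gamma_{H_j})=\big(\mathbf 1_{i=j}+\tO(n^{-1/2})\big)\sigma_{H_i}\sigma_{H_j}.\]
\end{theorem}

\begin{remark}
In the version of \cite{SS23} that we consulted, $E_H$ lacks the sign $(-1)^{k/2}$. A factor $(\sqrt{-1})^{|S|}$ is dropped in Step~5 of the proof of Proposition~2.7 there. The sign is necessary: without it, $\widetilde\gamma_{C_6}$ would converge to $\mathcal N(-2/\sqrt3,1)$. It reflects the fact that adjacent edges have the negative correlation $-1/(n-2)$, and that $C_k$ splits into $k/2$ pairs of adjacent edges. Only cycles of length $2$ modulo $4$ are affected, and Theorem~\ref{thm:counts} is unchanged.
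\end{remark}

\begin{remark}
We use \eqref{eq:range} only through the bound $1/(pq)=\tO(1)$. If $\tO$ is allowed to hide factors $n^{o(1)}$, the same proofs give both theorems whenever $\min(d,n-d)\ge n^{1-o(1)}$.
\end{remark}

\subsection{Proof techniques}
As in \cite{SS23}, we compute moments, and the difficulty is to show that $\E\chi_S$ gains a factor of about $n^{-1/2}$ from every edge of $S$. We give each $e\in S$ its own linear-sized set of vertices $R_e$. Averaging over the switchings that involve $e$ and two vertices of $R_e$ produces a decomposition
\[\chi_e=\overline\psi_e+\rho_e.\]
Here $\overline\psi_e$ is exactly orthogonal to every function of the pairs not contained in $e\cup R_e$, and $\rho_e$ is $\tO(n^{-1/2})$ with very high probability. Since the sets $R_e$ are disjoint, $\E\chi_S=\E\prod_e\rho_e$, and the bound follows. One further switching gives the leading term of $\E\chi_S$.

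Several ingredients come from earlier work. Switchings go back to McKay (see \cite{McK85}). Lemma~\ref{lem:switch} is a case of an identity of Bauerschmidt, Huang, Knowles, and Yau \cite[Proposition~3.1]{BHKY20}, which He \cite[Lemma~2.2]{He22} averaged to obtain an integration by parts formula for dense regular graphs. The resampling in Lemma~\ref{lem:codegree} is the undirected form of Cook's shuffling coupling \cite{Cook17}. The closest predecessor of our upper bound on $\E\chi_S$, apart from \cite{SS23}, is due to Male and P\'ech\'e \cite{MP14}. They obtained a bound of the same order by successive switchings, under a hypothesis that excludes certain degrees near $n/2$. Related Fourier estimates for $d\le cn$ appear in work of Sarid \cite{Sar22}. The moment computation and the removal of leaves follow the plan of \cite{SS23}, and we prove the versions we need. Our contribution is the proof of Proposition~\ref{prop:wick}, through the disjoint sets $R_e$ and the recursion \eqref{eq:recursion}.

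The only outside results used are Hoeffding's inequality, Wick's formula for Gaussian moments, and the method of moments.

\subsection{Organization}
Section~\ref{sec:switch} estimates $\E\chi_S$, and Section~\ref{sec:moments} deduces Theorem~\ref{thm:main}. Section~\ref{sec:counts}, which is not needed for the main theorem, derives Theorem~\ref{thm:counts}. We do not revisit the application to spectral moments in \cite{SS23}.

\subsection{Notation}
We write $f=\tO(g)$ if $|f|\le(\log n)^Cg$ for large $n$, where $C$ depends only on the sizes of the fixed graphs and edge sets involved. The neighborhood of $u$ in $G$ is $\Gamma(u)$, and $(n)_k=n(n-1)\cdots(n-k+1)$. We identify a graph with its edge set, discarding isolated vertices, and write $T+e$ and $T-e$ for adding and deleting an edge. Finally, $\mu(S)=\E\chi_S$, and $\sd$ denotes standard deviation.

\section{Cancellation Estimates from Switchings}\label{sec:switch}

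\subsection{Preliminaries}
Since $x_e\in\{0,1\}$ and $G$ is regular,
\begin{equation}\label{eq:basic}
\chi_e^2=1+\kappa\chi_e,\qquad\sum_{z\ne y}\chi_{yz}=0,\qquad\text{where }\kappa=\frac{q-p}{\sqrt{pq}}=\tO(1).
\end{equation}
Consequently, if the edge set $T$ lies inside a vertex set $V$ and $y\in V$, then
\begin{equation}\label{eq:leaf}
\sum_{z\notin V}\chi_{T+yz}=-\sum_{\substack{v\in V\setminus\{y\}\\yv\notin T}}\chi_{T+yv}-\sum_{\substack{f\in T\\y\in f}}\big(\chi_{T-f}+\kappa\chi_T\big).
\end{equation}

We need two facts about the uniform measure. The first is concentration of degrees and codegrees into a given set.

\begin{lemma}\label{lem:codegree}
Let $R\subseteq[n]$ be deterministic. With probability $1-n^{-\omega(1)}$, all distinct vertices $u,z$ satisfy
\[|\Gamma(u)\cap R|=p|R|+\tO(\sqrt n),\qquad|\Gamma(u)\cap\Gamma(z)\cap R|=p^2|R|+\tO(\sqrt n).\]
\end{lemma}

\begin{proof}
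Fix $z$, and let $A$ be either $R$ or $\Gamma(z)\cap R$. For distinct $u,v\ne z$, let $D$ be the set of vertices outside $\{u,v\}$ adjacent to exactly one of $u$ and $v$. Condition on $D$ and on the status of all pairs other than $uw$ and $vw$ with $w\in D$. This determines $A\cap D$. The graph is $d$-regular exactly when $B=\Gamma(u)\cap D$ has size $|D|/2$, so $B$ is a uniformly random subset of $D$ of that size. Hoeffding's inequality for sampling without replacement \cite[Section~6]{Hoe63} says that $|A\cap B|$ deviates from its mean $|A\cap D|/2$ by at least $t$ with probability at most $2e^{-2t^2/n}$. Taking $t=\sqrt n\log n$, we find that with probability $1-n^{-\omega(1)}$,
\[|\Gamma(u)\cap A|-|\Gamma(v)\cap A|=2|A\cap B|-|A\cap D|+O(1)=\tO(\sqrt n).\]
By a union bound, this holds for all $z,u,v$ and both choices of $A$ at once. By regularity, the average of $|\Gamma(v)\cap A|$ over $v\ne z$ is $(d|A|-|\Gamma(z)\cap A|)/(n-1)=p|A|+O(1)$. Hence $|\Gamma(u)\cap A|=p|A|+\tO(\sqrt n)$ for all $u\ne z$. The two choices of $A$ give the two claims in turn.
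\end{proof}

The second fact is invariance under switching. For distinct vertices $a,b,u,w$, define
\[\psi_{abuw}=(pq)^{-3/2}\Big(x_{ab}(1-x_{bu})x_{uw}(1-x_{wa})-(1-x_{ab})x_{bu}(1-x_{uw})x_{wa}\Big).\]

\begin{lemma}\label{lem:switch}
If $Y$ is a function of the indicators of pairs other than $ab,bu,uw,wa$, then $\E[\psi_{abuw}Y]=0$.
\end{lemma}

\begin{proof}
If the four pairs alternate between edges and nonedges, flip all four. Otherwise do nothing. This involution on the $d$-regular graphs preserves $Y$ and negates $\psi_{abuw}$.
\end{proof}

\subsection{Products of centered edges}
For an edge set $S$, let $\pi(S)$ be $(-1)^{|S|/2}$ times the number of partitions of $S$ into pairs of adjacent edges. In particular $\pi(\emptyset)=1$, and $\pi(S)=0$ when $|S|$ is odd. The function $\pi$ is multiplicative over vertex-disjoint unions, and $\pi(C_k)=2(-1)^{k/2}$ for even $k$.

\begin{proposition}\label{prop:wick}
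Fix $k\ge0$. Every set $S$ of $k$ edges of $K_n$ satisfies
\[\mu(S)=\pi(S)n^{-k/2}+\tO(n^{-(k+1)/2}).\]
\end{proposition}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. Steps 1 and 2 prove the weaker bound \eqref{eq:upper} for every fixed $k$, and Step 3 sharpens it.

\smallskip
\textbf{Step 1: Approximating an edge by an average of switchings.}
Choose disjoint sets $R_e\subseteq[n]$ for $e\in S$, each of size $r=\lfloor n/(2k)\rfloor$ and avoiding the vertices of $S$. For $e=ab\in S$, put
\[\overline\psi_e=\frac1{r^2}\sum_{\substack{u,w\in R_e\\u\ne w}}\psi_{abuw},\qquad\rho_e=\chi_e-\overline\psi_e.\]
We always have $\rho_e=\tO(1)$. Suppose that the conclusion of Lemma~\ref{lem:codegree} holds for $R_e$. Then for each $u\in R_e$, both of the sums
\[\sum_{w\in R_e\setminus\{u\}}x_{uw}(1-x_{wa}),\qquad\sum_{w\in R_e\setminus\{u\}}(1-x_{uw})x_{wa}\]
equal $pqr+\tO(\sqrt n)$. Also, $b$ has $qr+\tO(\sqrt n)$ nonneighbors and $pr+\tO(\sqrt n)$ neighbors in $R_e$. Summing over $u$ gives
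\[\overline\psi_e=(pq)^{-3/2}\big(x_e\cdot q\cdot pq-(1-x_e)\cdot p\cdot pq\big)+\tO(n^{-1/2})=\chi_e+\tO(n^{-1/2}).\]
Thus $\rho_e=\tO(n^{-1/2})$ with probability $1-n^{-\omega(1)}$.

\smallskip
\textbf{Step 2: The upper bound.}
Both $\chi_f$ and $\rho_f$ depend only on the pairs inside $f\cup R_f$. For distinct $e,f\in S$, the sets $e\cup R_e$ and $f\cup R_f$ share at most one vertex, and hence no pair. Lemma~\ref{lem:switch} therefore gives $\E[\overline\psi_eY]=0$, that is, $\E[\chi_eY]=\E[\rho_eY]$, whenever $Y$ is a product of factors $\chi_f$ and $\rho_f$ with $f\in S-e$. Replacing the factors of $\chi_S$ one at a time and then using Step 1, we get
\begin{equation}\label{eq:upper}
\mu(S)=\E\prod_{e\in S}\rho_e=\tO(n^{-|S|/2}).
\end{equation}

\smallskip
\textbf{Step 3: The leading term.}
Fix $e=ab\in S$, let $T=S-e$, and take distinct vertices $u,w$ outside $S$. Substitute $x=p+\sqrt{pq}\,\chi$ in the definition of $\psi_{abuw}$. The constant terms cancel, and since $pq^2+p^2q=pq$,
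\[\psi_{abuw}=\chi_{ab}-\chi_{bu}+\chi_{uw}-\chi_{wa}+Q.\]
Here $Q$ is a combination, with coefficients $\tO(1)$, of products of two or more distinct variables among these four. None of the four pairs lies in $T$. So $\E[\psi_{abuw}\chi_T]=0$ by Lemma~\ref{lem:switch}, and $\E[Q\chi_T]=\tO(n^{-(k+1)/2})$ by \eqref{eq:upper}. It follows that
\begin{equation}\label{eq:three}
\mu(S)=\mu(T+bu)+\mu(T+aw)-\mu(T+uw)+\tO(n^{-(k+1)/2}).
\end{equation}

Each term on the right has the form $\mu(T+yz)$ with $z\notin V$, where $V$ consists of $y$ and the vertices of $T$. By symmetry, $\mu(T+yz)$ is the same for all $z\notin V$. Take expectations in \eqref{eq:leaf} and divide by $n-|V|$. By \eqref{eq:upper}, the terms $\mu(T+yv)$ and $\kappa\mu(T)$ are $\tO(n^{-(k-1)/2})$, and $\mu(T-f)=\tO(n^{-(k-2)/2})$. Hence
\[\mu(T+yz)=-\frac1n\sum_{f\in T,\ y\in f}\mu(T-f)+\tO(n^{-(k+1)/2}).\]
For $y=u$ the sum is empty. Thus \eqref{eq:three} becomes
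\begin{equation}\label{eq:recursion}
\mu(S)=-\frac1n\sum_{\substack{f\in S-e\\f\cap e\ne\emptyset}}\mu(S-e-f)+\tO(n^{-(k+1)/2}).
\end{equation}
Choosing the partner $f$ of $e$ shows that $\pi(S)=-\sum_f\pi(S-e-f)$, with the same range of summation. The proposition follows by induction on $k$.
\end{proof}

\section{Deduction of Theorem~\ref{thm:main}}\label{sec:moments}

We first identify the configurations that dominate a mixed moment. This is \cite[Lemma~3.2]{SS23}, and we include a proof. For a tuple $(J_1,\ldots,J_m)$ of subgraphs of $K_n$, let $v$ be the number of vertices in their union, and let $S$ be the set of edges lying in exactly one $J_i$. Call the tuple \emph{tight} if $[m]$ can be partitioned into singletons and pairs so that $J_i$ is a cycle for each singleton $\{i\}$, $J_i=J_j$ for each pair $\{i,j\}$, and graphs in different blocks are vertex-disjoint.

\begin{lemma}\label{lem:overlay}
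If every $J_i$ has minimum degree at least $2$, then $v-\frac12|S|\le\frac12\sum_iv(J_i)$. If in addition every $J_i$ is connected, then equality holds exactly for the tight tuples.
\end{lemma}

\begin{proof}
Suppose that the vertex $y$ of the union lies in $c(y)$ of the graphs and in $s(y)$ edges of $S$. Then
\[\frac12\sum_iv(J_i)-v+\frac{|S|}2=\sum_y\Big(\frac{c(y)}2+\frac{s(y)}4-1\Big).\]
If $c(y)=1$, then $s(y)\ge2$. So every summand is nonnegative, and it vanishes exactly when $(c(y),s(y))$ is $(1,2)$ or $(2,0)$. This holds at all vertices of a tight tuple.

Conversely, suppose that all summands vanish and the $J_i$ are connected. If $y$ lies in $J_i$ and $J_j$ with $i\ne j$, then $y$ lies in no third graph and $s(y)=0$. Every edge of the union at $y$ therefore belongs to both $J_i$ and $J_j$, and so does its other endpoint. By connectivity, $J_i=J_j$, and no other graph meets them. A graph $J_i$ that meets no other has all degrees equal to $2$, so it is a cycle.
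\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_1,\ldots,F_m$ be fixed graphs of minimum degree at least $2$, with repetitions allowed. Then
\[\E\prod_{i=1}^m\gamma_{F_i}=\sum_{(J_1,\ldots,J_m)}\E\prod_{i=1}^m\chi_{J_i},\]
where $J_i$ runs over the copies of $F_i$ in $K_n$. Up to relabeling of $[n]$ there are $O(1)$ types of tuples, and a type with $v$ vertices contains at most $n^v$ tuples. By \eqref{eq:basic}, the product $\prod_i\chi_{J_i}$ is a combination of $O(1)$ terms $\chi_{S'}$ with $S'\supseteq S$ and coefficients $\tO(1)$. So by \eqref{eq:upper}, each type contributes $\tO(n^{v-|S|/2})$. In particular, Lemma~\ref{lem:overlay} gives the following bound, which we record for Section~\ref{sec:counts}:
\begin{equation}\label{eq:second}
\E\gamma_F^2=\tO(n^{v(F)})\qquad\text{for every fixed $F$ of minimum degree at least $2$}.
\end{equation}

Now let all the $F_i$ be connected. Both sides of the inequality in Lemma~\ref{lem:overlay} are multiples of $1/2$. Hence the tuples that are not tight contribute $\tO(n^{-1/2}\prod_i\sigma_{F_i})$ in total.

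Consider the tight tuples with a given partition $\mathcal P$ of $[m]$. Here $F_i$ must be a cycle for each singleton $\{i\}$, and $F_i\simeq F_j$ for each pair $\{i,j\}$. Such a tuple is a choice of vertex-disjoint copies, one per block, so their number is
\[(1+O(1/n))\prod_{\{i\}\in\mathcal P}\sigma_{F_i}^2\prod_{\{i,j\}\in\mathcal P}\sigma_{F_i}\sigma_{F_j}.\]
The set $S$ is the disjoint union of the cycles indexed by singletons, and every other edge of the union occurs twice. Expanding $\chi_f^2=1+\kappa\chi_f$ and applying Proposition~\ref{prop:wick}, we get
\[\E\prod_i\chi_{J_i}=\mu(S)+\tO(n^{-(|S|+1)/2})=n^{-|S|/2}\Big(\prod_{\{i\}\in\mathcal P}\pi(F_i)+\tO(n^{-1/2})\Big).\]
Put $\theta_F=E_F/\sigma_F$, which does not depend on $n$. For a cycle $F$ of length $k$ we have $\sigma_F^2=n^k/(2k)$, and so $\sigma_Fn^{-k/2}\pi(F)=\theta_F$. For every other $F$ we have $\theta_F=0$. Combining the last two displays,
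\begin{equation}\label{eq:moments}
\E\prod_{i=1}^m\frac{\gamma_{F_i}}{\sigma_{F_i}}=\sum_{\mathcal P}\prod_{\{i\}\in\mathcal P}\theta_{F_i}\prod_{\{i,j\}\in\mathcal P}\mathbf 1_{F_i\simeq F_j}+\tO(n^{-1/2}),
\end{equation}
where $\mathcal P$ now runs over all partitions of $[m]$ into singletons and pairs.

By Wick's formula, the sum in \eqref{eq:moments} equals $\E\prod_iZ_{F_i}$, where the variables $Z_F\sim\mathcal N(\theta_F,1)$ are independent for nonisomorphic $F$. Thus all mixed moments of $(\gamma_{H_i}/\sigma_{H_i})_i$ converge to those of $(Z_{H_i})_i$. A Gaussian vector is determined by its moments, so we have convergence in distribution. Subtracting the constants $\theta_{H_i}$ gives the first claim. The cases $m=1$ and $m=2$ of \eqref{eq:moments} give the means and covariances.
\end{proof}

\section{Deduction of Subgraph Count Normality}\label{sec:counts}

For a graph $F$, let $t_F=\aut(F)\gamma_F/(n)_{v(F)}$, with $t_\emptyset=1$. This is the average of $\prod_{e\in F}\chi_{\phi(e)}$ over injections $\phi\colon V(F)\to[n]$, and the average is unchanged if isolated vertices are added to $F$. Since $x_e=p(1+\sqrt{q/p}\,\chi_e)$,
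\begin{equation}\label{eq:expand}
X_H=\frac{(n)_{v(H)}\,p^{e(H)}}{\aut(H)}\,W,\qquad W=\sum_{F\subseteq E(H)}(q/p)^{|F|/2}t_F.
\end{equation}
The next lemma shows that few terms of $W$ matter.

\begin{lemma}\label{lem:sd}
Let $F$ be a fixed nonempty graph without isolated vertices.
\begin{enumerate}
\item If $F$ has minimum degree at least $2$, then $\sd(t_F)=\tO(n^{-v(F)/2})$.
\item If $F$ has a leaf, then $\sd(t_F)=\tO(n^{-5/2})$.
\item If $F$ has a leaf, has no triangle, and is not $P_4$, then $\sd(t_F)=\tO(n^{-3})$.
\end{enumerate}
Moreover, $t_{P_4}+t_{C_3}/(n-3)$ is deterministic.
\end{lemma}

\begin{proof}
Part (1) is \eqref{eq:second}. Suppose that $z$ is a leaf of $F$ with neighbor $y$, and put $T=F-yz$ and $V=V(F)\setminus\{z\}$. Averaging \eqref{eq:leaf} over all placements of $V$ in $[n]$ gives
\begin{equation}\label{eq:leaf2}
(n-|V|)\,t_F=-\sum_{\substack{v\in V\setminus\{y\}\\yv\notin T}}t_{T+yv}-\sum_{\substack{f\in T\\y\in f}}\big(t_{T-f}+\kappa t_T\big).
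\end{equation}
All graphs on the right have fewer vertices than $F$. By (1) and induction on $v(F)$, each term on the right has standard deviation $\tO(n^{-3/2})$. This proves (2).

By (1) and (2), $\sd(t_{F'})=\tO(n^{-2})$ for every $F'\not\simeq C_3$. If $F$ has no triangle, then $C_3$ can occur on the right of \eqref{eq:leaf2} only as $T+yv$ with $T$ a two-edge path from $y$ to $v$. In that case $F\simeq P_4$. This proves (3).

Finally, \eqref{eq:leaf2} gives in turn $t_{P_2}=0$, $t_{P_3}=-1/(n-2)$, and $(n-3)t_{P_4}=-t_{C_3}-\kappa t_{P_3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
Let $k=3,4,5$ in the first, second, and third case of the theorem respectively, and set
\[L=\begin{cases}
N(H,C_k)(q/p)^{k/2}t_{C_k}&\text{if }k\in\{3,4\},\\
N(H,C_5)(q/p)^{5/2}t_{C_5}-N(H,P_4)(q/p)^{3/2}t_{C_3}/(n-3)&\text{if }k=5.
\end{cases}\]
Since $H$ has no cycle shorter than $k$, any nonempty subgraph of $H$ with at most $k$ vertices and minimum degree at least $2$ is a copy of $C_k$. Lemma~\ref{lem:sd} therefore gives $\sd(W-L)=\tO(n^{-(k+1)/2})$.

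Theorem~\ref{thm:main} shows that $\Var t_{C_j}=(1+\tO(n^{-1/2}))\,2j\,n^{-j}$, and that $t_{C_3}$ and $t_{C_5}$ have correlation $\tO(n^{-1/2})$. Hence $\Var L=(1+\tO(n^{-1/2}))V_H$. When $k=5$ we have $N(H,P_4)\ge1$, because a connected graph with no $P_4$ is a star or a triangle. So $n^{-k}=\tO(V_H)$ in every case, and
\[\sd(W-L)=\tO(n^{-1/2})\sd(L).\]
Together with \eqref{eq:expand}, this proves the variance formula. It also shows that it suffices to prove asymptotic normality for $L$.

Up to a deterministic $o(1)$, the variable $(L-\E L)/\sd(L)$ is a linear combination of $\widetilde\gamma_{C_3},\widetilde\gamma_{C_4},\widetilde\gamma_{C_5}$ whose coefficient vector has length $1+o(1)$. Along any subsequence on which this vector converges, Theorem~\ref{thm:main} gives the limit $\mathcal N(0,1)$. By compactness, the same limit holds along the whole sequence.
\end{proof}

\end{document}
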